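\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cu}{\mathcal U}
\newcommand{\cc}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}{\mathrm{gen}}

\begin{document}

\title[Jacobi-finite quivers and upper cluster algebras]{Jacobi-finite quivers and Hom-finite categorifications of upper cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
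Cluster categories and Higgs categories provide stably $\Hom$-finite categorifications of the cluster algebras whose quiver carries a Jacobi-finite potential. We study which quivers do.

We show that the answer cannot be read off from the upper cluster algebra. We exhibit two quivers with five vertices whose upper cluster algebras with principal coefficients are isomorphic and finitely generated. The first has a non-degenerate Jacobi-finite potential. The second is not the quiver of a cluster-tilting object in any $\Hom$-finite $2$-Calabi--Yau category.

In the positive direction, we prove a gap theorem for arbitrary quivers: either there is a non-degenerate Jacobi-finite potential, or all Jacobian algebras grow at least quadratically. We deduce a necessary and sufficient condition for Jacobi-finiteness, in terms of $g$-vectors and $F$-polynomials, for a class of quivers strictly larger than those with a reddening sequence.
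\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The additive categorification of cluster algebras began with the cluster categories of acyclic quivers \cite{BMRRT}. Derksen--Weyman--Zelevinsky \cite{DWZ1,DWZ2} extended the underlying representation theory to quivers with potential. Amiot \cite{Ami} then attached a $\Hom$-finite $2$-Calabi--Yau category with a cluster-tilting object to each quiver with potential whose Jacobian algebra is finite-dimensional. Without this finiteness, one works in a subcategory introduced by Plamondon \cite{Pla}.

For cluster algebras with coefficients, the Frobenius categories of Geiss--Leclerc--Schr\"oer \cite{GLS} have been generalized to Higgs categories. Keller--Wu \cite{KW} prove that the Higgs category of an ice quiver with potential is Frobenius extriangulated, is stably $2$-Calabi--Yau and has a cluster-tilting object. Their only hypothesis is that the unfrozen part is Jacobi-finite. The scope of the theory is therefore governed by one question: \emph{which quivers have a Jacobi-finite potential?} We call such quivers \emph{Jacobi-finite}.

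Quivers with a reddening sequence are Jacobi-finite, cf.~\cite{BDP,KD}. So are the quivers of closed surfaces \cite{Lad,TV}, although those with one puncture have no reddening sequence. Obstructions to Jacobi-finiteness are the subject of recent work by Chang--Tang \cite{CT}. The known examples suggest that the answer lies in the geometry of the cluster variety. Indeed, a reddening sequence also implies the Fock--Goncharov duality conjecture for principal coefficients \cite{GHKK}. For the once-punctured torus, where there is no such sequence, the upper cluster algebra is still finitely generated \cite{MM}. Our first result shows that no criterion of this kind exists.

Fix an integer $N\geq1$. For $c\in\mathbb Z$, let $Q(c)$ be the quiver
\[
\begin{tikzcd}[row sep=small]
2\arrow[dd,"2"'] && 4\arrow[dl,"N"']\arrow[dd,"c"]\\
&1\arrow[ul,"2"']\arrow[dr,"N"']&\\
3\arrow[ur,"2"'] && 5
\end{tikzcd}
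\]
The labels are numbers of arrows, and $c<0$ stands for $-c$ arrows from $5$ to $4$. The full subquiver on $1,2,3$ is the Markov quiver. We write $\cu(Q)$ for the upper cluster algebra of a quiver $Q$ with invertible principal coefficients.

\begin{Thm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $N\geq4$.
\begin{itemize}
\item[1)] The algebras $\cu(Q(0))$ and $\cu(Q(-2N^2))$ are isomorphic and finitely generated.
\item[2)] The quiver $Q(0)$ has a non-degenerate Jacobi-finite potential.
\item[3)] No $\Hom$-finite $2$-Calabi--Yau triangulated category over an algebraically closed field has a cluster-tilting object with quiver $Q(-2N^2)$. In particular, this quiver has no Jacobi-finite potential.
\end{itemize}
\end{Thm}

Thus one affine variety carries two cluster structures, of which exactly one admits a stably $\Hom$-finite categorification. No property of the ring $\cu(Q)$ is equivalent to the hypothesis of \cite{KW}, and finite generation does not imply it.

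Our second result holds for all quivers. Let $\fm$ be the ideal generated by the arrows in the Jacobian algebra $J(Q,W)$.

\begin{Thm}[Theorem~\ref{thm:gap}]\label{thm:B}
For a quiver $Q$ with $n$ vertices, exactly one of the following holds.
\begin{itemize}
\item[a)] There is a non-degenerate Jacobi-finite potential on $Q$.
\item[b)] For each potential $W$ on $Q$ and each $l\geq1$, we have
\[
\dim J(Q,W)/\fm^{l+1}\ \geq\ n+\tfrac12\,l(l+3).
\]
\end{itemize}
\end{Thm}

So a single potential of linear growth, even a degenerate one, makes the theory of \cite{KW} available.

The theorem also yields a combinatorial criterion. We call $Q$ \emph{balanced} if the closure of its $g$-vector fan contains vectors $\theta_1,\dots,\theta_s$ with sum zero such that no coordinate vanishes on all of them. Quivers with a reddening sequence are balanced. So are those of once-punctured closed surfaces, whose fan is dense in the half-space where the sum of the coordinates is non-negative \cite{Yur}.

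\begin{Cor}[Corollary~\ref{cor:g}]\label{cor:C}
A balanced quiver is Jacobi-finite if and only if there is a constant $C$ such that each cluster variable, with $g$-vector $g$ and $F$-polynomial $F$, satisfies $\deg F\leq C\sum_i|g_i|$.
\end{Cor}

These results stop short of a combinatorial description of all Jacobi-finite quivers, which we leave open. By Theorem~\ref{thm:A}, such a description has to involve the cluster structure and not only the variety.

Several ingredients come from earlier work. Zhou \cite{Zho} discovered that the cluster variety of the Markov quiver has two inequivalent cluster structures. The functions which form the second cluster appear in the computation of Matherne--Muller \cite{MM}. We show that this change of cluster survives when the vertices $4$ and $5$ are mutable, and that it then alters the quiver. The cluster and stability scattering diagrams of the Markov quiver are known to differ by a central wall, cf.~\cite{CMQ}. This discrepancy motivated our example, but the proofs do not use it. Golod--Shafarevich inequalities were applied to potential algebras by Iyudu--Smoktunowicz \cite{IS}. Here we apply them to an idempotent subalgebra. The proof of Theorem~\ref{thm:B} combines Bergman's gap theorem with a formal version of Bertini's theorem.

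Section~\ref{s:prelim} collects the tools. In Section~\ref{s:growth}, we prove Theorem~\ref{thm:B} and Corollary~\ref{cor:C}. In Section~\ref{s:flip}, we construct the isomorphism of Theorem~\ref{thm:A}. In Section~\ref{s:cat}, we establish the obstruction to categorification.

\subsection*{Notation and conventions}
Quivers are finite. Except in Section~\ref{ss:GS} and for the auxiliary quiver in Section~\ref{s:cat}, they have no loops and no $2$-cycles. An arrow $a$ goes from $s(a)$ to $t(a)$, and paths are written in the order in which they are traversed. We denote by $\widehat{kQ}$ the complete path algebra. The letter $\fm$ denotes its arrow ideal, as well as the image of this ideal in any quotient. Potentials have complex coefficients unless we say otherwise. We put $[u]_+=\max(u,0)$.

\section{Preliminaries}\label{s:prelim}

\subsection{The generic potential}
Let $K$ be the field of rational functions over $\Q$ in indeterminates $w_\gamma$, one for each cycle $\gamma$ of $Q$ of positive length, taken up to rotation. The \emph{generic potential} is $W_\gen=\sum_\gamma w_\gamma\gamma$.

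For any potential $W$, the dimension of $J(Q,W)/\fm^{l+1}$ is the corank of a matrix whose entries are integral linear forms in the coefficients of $W$. Hence
\begin{equation}\label{eq:semi}
\dim_K J(Q,W_\gen)/\fm^{l+1}\ \leq\ \dim_\C J(Q,W)/\fm^{l+1}.
\end{equation}
Equality holds if the coefficients of $W$ are algebraically independent over $\Q$.

By \cite[Section~7]{DWZ1}, a potential is non-degenerate as soon as countably many non-zero polynomials in its coefficients do not vanish. So there is a non-degenerate potential with algebraically independent coefficients. We obtain the following.

\begin{Lem}\label{lem:generic}
The following are equivalent: $Q$ is Jacobi-finite; $J(Q,W_\gen)$ is finite-dimensional; $Q$ has a non-degenerate Jacobi-finite potential. \qed
\end{Lem}

\subsection{Upper cluster algebras}\label{ss:upper}
Consider a seed with mutable variables $x_1,\dots,x_n$, frozen variables $x_{n+1},\dots,x_{2n}$ and extended exchange matrix $(b_{ij})$. Here $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. Put
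\[
L=\Q[x_1^{\pm1},\dots,x_{2n}^{\pm1}],\qquad y_j=\prod_{i=1}^{2n}x_i^{b_{ij}}\quad(1\leq j\leq n).
\]
We call the seed \emph{unimodular} if its frozen rows form a matrix of determinant $\pm1$. An invertible monomial change of the frozen variables then turns it into the seed with principal coefficients. Moreover, $L$ is the ring of Laurent polynomials in $x_1,\dots,x_n,y_1,\dots,y_n$. In particular, $1+y_j$ is prime in $L$.

For $1\leq j\leq n$, write $f\in L$ as $\sum_hf_hx_j^h$, where the $f_h$ do not involve $x_j$. Define a valuation by
\[
\nu_j(f)=\min_h\big(h+\ord_{1+y_j}(f_h)\big)
\]
and extend it to the field of fractions. We have
\[
\nu_j(x_i)=\delta_{ij},\qquad \nu_j(y_i)=b_{ji},\qquad \nu_j(1+y_j)=1.
\]
The subring $R_j=\{f\in L\mid\nu_j(f)\geq0\}$ is generated by $x_j$, $(1+y_j)/x_j$ and the $x_i^{\pm1}$ with $i\neq j$. It is the intersection of $L$ with the Laurent ring of the seed mutated at $j$. Since the exchange matrix has full rank, \cite[Corollary~1.9]{BFZ} shows that the upper cluster algebra is
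\begin{equation}\label{eq:upper}
\cu=R_1\cap\dots\cap R_n.
\end{equation}

\subsection{The Golod--Shafarevich inequality}\label{ss:GS}
We need a version of the inequality of Golod--Shafarevich and Vinberg \cite{GS,Vin} which allows relations of order one.

Let $\Gamma$ be a finite quiver and $k$ a field. Let $G$ be the quotient of $\widehat{k\Gamma}$ by the closure of the ideal generated by finitely many relations $\rho$. Assume that each $\rho$ is a combination of paths from $s(\rho)$ to $t(\rho)$ of length at least $d(\rho)\geq1$. Put $H_i(\tau)=\sum_l\dim(e_i\fm^l/e_i\fm^{l+1})\,\tau^l$, computed in $G$.

\begin{Lem}\label{lem:GS}
If $G$ is finite-dimensional, then for each vertex $i$ and $0<\tau<1$,
\[
H_i(\tau)\ \geq\ 1+\sum_{s(a)=i}\tau H_{t(a)}(\tau)-\sum_{s(\rho)=i}\tau^{d(\rho)}H_{t(\rho)}(\tau).
\]
\end{Lem}

\begin{proof}
Put $h_i(l)=\dim e_iG/e_i\fm^{l+1}$, which is zero for $l<0$. Sort the paths starting at $i$ by their first arrow. This shows that $e_i\fm/e_i\fm^{l+1}$ is the quotient of $\bigoplus_{s(a)=i}e_{t(a)}G/e_{t(a)}\fm^l$ by the submodules generated by the relations starting at $i$. The submodule generated by $\rho$ has dimension at most $h_{t(\rho)}(l-d(\rho))$. Therefore, for $l\geq0$,
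\[
h_i(l)\geq1+\sum_{s(a)=i}h_{t(a)}(l-1)-\sum_{s(\rho)=i}h_{t(\rho)}(l-d(\rho)).
\]
Multiply by $(1-\tau)\tau^l$ and sum over $l$.
\end{proof}

\section{Jacobian algebras of slow growth}\label{s:growth}

\subsection{Representations over power series}
Let $Q$ be a quiver and $k$ a field. A \emph{formal representation} of $Q$ consists of free $k[[t]]$-modules $V_i$ of finite rank and linear maps $V(a)\colon V_{s(a)}\to V_{t(a)}$, such that the representation $V/tV$ is nilpotent. Long paths then act by maps divisible by high powers of $t$. So the action extends continuously to $\widehat{kQ}$.

\begin{Prop}\label{prop:rep}
Let $A$ be an infinite-dimensional quotient of $\widehat{kQ}$ by a closed ideal $I\subseteq\fm^2$. Suppose that $\dim\fm^d/\fm^{d+1}\leq d$ in $A$ for some $d\geq1$. Then there is a formal representation annihilated by $I$ on which some cycle of positive length acts non-nilpotently.
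\end{Prop}

\begin{proof}
\emph{Step 1. A cycle whose powers have the expected order.}
Order the paths of each length lexicographically. Call a path of length $l$ \emph{normal} if its class in $\fm^l/\fm^{l+1}$ is not a combination of classes of smaller paths. The normal paths of length $l$ form a basis of $\fm^l/\fm^{l+1}$, and subpaths of normal paths are normal.

Bergman's lemma \cite[Lemma~2.4]{KL} concerns a set of words closed under taking subwords. It states that if there are at most $d$ words of length $d$, then the number of words of length $l$ is bounded independently of $l$. So there is a constant $C$ with $\dim\fm^l/\fm^{l+1}\leq C$ for all $l$.

Since $A$ is complete and infinite-dimensional, there are normal paths of every length. By K\"onig's lemma, there is an infinite path all of whose finite subpaths are normal. It has at most $d$ distinct subpaths of length $d$. By the Morse--Hedlund theorem \cite{MH}, it is eventually periodic. Hence there is a cycle $p$, of length $u\geq1$ and based at a vertex $i$, all of whose powers are normal. Writing $\ord$ for the $\fm$-adic order in $A$, we get $\ord(p^j)=ju$ for all $j$.

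\emph{Step 2. A filtration on $P=e_iA$.}
For $m\in P$, the sequence $\ord(p^jm)-ju$ is non-decreasing. Let $\nu(m)\in\mathbb N\cup\{\infty\}$ be its limit. We have $\nu\geq\ord$ and
\[
\nu(e_i)=0,\qquad \nu(pm)=\nu(m)+u,\qquad \nu(ma)\geq\nu(m)+1
\]
for each arrow $a$. The sets $P_l=\{m\mid\nu(m)\geq l\}$ are right submodules of $P$.

Let $m_1,\dots,m_s\in P_l$ be linearly independent modulo $P_{l+1}$. For $j$ large, the elements $p^jm_1,\dots,p^jm_s$ lie in $\fm^{l+ju}$. They are linearly independent modulo $\fm^{l+ju+1}$, since a relation would give a combination of the $m_r$ with $\nu\geq l+1$. Thus $\dim P_l/P_{l+1}\leq C$.

\emph{Step 3. The representation.}
Let $t$ act on $P$ by left multiplication by $p$. On $\bigoplus_lP_l/P_{l+1}$, it is injective of degree $u$, and the graded pieces have bounded dimension. So this graded $k[t]$-module is free of finite rank. It follows that $V=\varprojlim P/P_l$ is a free $k[[t]]$-module of finite rank.

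The right action of the arrows commutes with $t$ and raises the filtration. Hence $V$ is a formal representation. It is annihilated by $I$, because $\nu\geq\ord$ makes the map $P\to V$ continuous and $A$-linear. Finally, $e_i\cdot p^j=t^je_i\neq0$ in $V$ for all $j$.
\end{proof}

\begin{Prop}\label{prop:bertini}
Let $V$ be a formal representation over $K[[t]]$ annihilated by all cyclic derivatives of $W_\gen$. Then each cycle of positive length acts nilpotently on $V$.
\end{Prop}

\begin{proof}
Choose bases and put $\sigma=\sum_\gamma w_\gamma\tr V(\gamma)\in K[[t]]$. Let $D$ be either $d/dt$ or one of the derivations $\partial/\partial w_\gamma$, acting on the coefficients of power series. The Leibniz rule and the cyclicity of the trace give
\[
D\sigma=\sum_\gamma D(w_\gamma)\tr V(\gamma)+\sum_a\tr\big(D(V(a))\,V(\partial_aW_\gen)\big).
\]
The second sum vanishes by assumption.

Taking $D=d/dt$, we see that $\sigma$ is constant. Since $V/tV$ is nilpotent, $\sigma$ is divisible by $t$. So $\sigma=0$. Taking $D=\partial/\partial w_\gamma$, we now get $\tr V(\gamma)=0$ for every cycle $\gamma$. This applies to all powers of a given cycle. Since $K$ has characteristic zero, each cycle acts nilpotently.
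\end{proof}

\subsection{The gap theorem}

\begin{Thm}\label{thm:gap}
A quiver $Q$ with $n$ vertices has a non-degenerate Jacobi-finite potential if and only if
\[
\dim J(Q,W)/\fm^{l+1}<n+\tfrac12\,l(l+3)
\]
for some potential $W$ and some $l\geq1$.
\end{Thm}

\begin{proof}
The condition is clearly necessary. Suppose that it holds. By \eqref{eq:semi}, the same inequality holds for $A=J(Q,W_\gen)$. Its right-hand side is $n+\sum_{d=1}^l(d+1)$. So $\dim\fm^d/\fm^{d+1}\leq d$ in $A$ for some $d\geq1$. If $A$ were infinite-dimensional, Propositions~\ref{prop:rep} and~\ref{prop:bertini} would contradict each other. We conclude by Lemma~\ref{lem:generic}.
\end{proof}

\begin{Ex}\label{ex:markov}
Let $a_1,a_2\colon1\to2$, $b_1,b_2\colon2\to3$ and $c_1,c_2\colon3\to1$ be the arrows of the Markov quiver. For $W=a_1b_1c_1+a_2b_2c_2$, the non-zero paths are those along which the indices alternate. There are six of each positive length. So the Markov quiver is Jacobi-finite, as is well known.

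More generally, take a triangulation of a closed surface in which each puncture has valency at least three, and let $W$ be the sum of the triangles. Each arrow then has exactly one non-zero continuation, so the growth is linear. We recover, for generic potentials, the finiteness theorem of \cite{Lad,TV}.
\end{Ex}

\subsection{A criterion in terms of $g$-vectors}
We use the following description of cluster monomials, cf.~\cite[Theorem~5.1]{DWZ2} and \cite[Section~4]{Pla}. Let $W$ be non-degenerate, and let $J$ be $J(Q,W)$ or its opposite, according to conventions. Each cluster monomial, with $g$-vector $g$ and $F$-polynomial $F$, comes with a morphism $P^1\to P^0$ of finitely generated projective $J$-modules. Its image lies in the radical, its cokernel has dimension $\deg F$, and $g=[P^1]-[P^0]$.

If $J$ is finite-dimensional, the cokernel is $\tau$-rigid, and $P^0$ and $P^1$ have no common summand \cite[Section~2]{AIR}. We write $|g|=\sum_i|g_i|$.

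\begin{Cor}\label{cor:g}
A balanced quiver is Jacobi-finite if and only if there is a constant $C$ such that $\deg F\leq C|g|$ for all cluster variables.
\end{Cor}

\begin{proof}
Suppose that $Q$ is Jacobi-finite, and choose $W$ as in Lemma~\ref{lem:generic}. Then $\deg F\leq\dim P^0\leq|g|\dim J$.

Conversely, assume the bound, and let $W$ be non-degenerate. By the sign-coherence of $g$-vectors \cite{DWZ2}, the bound extends to cluster monomials. Let $h_i(l)$ be the dimension of the $i$th indecomposable projective modulo the $(l+1)$st power of its radical. Reducing $P^1\to P^0$ modulo $\fm^{l+1}$, we obtain
\[
\sum_i[-g_i]_+\,h_i(l)-\sum_i[g_i]_+\,h_i(l-1)\ \leq\ \deg F\ \leq\ C|g|.
\]
Common summands of $P^0$ and $P^1$ can be ignored here, since $h_i(l)\geq h_i(l-1)$.

The two outer terms are continuous and positively homogeneous in $g$. So the inequality between them holds on the closure of the $g$-vector fan. Add the inequalities for $\theta_1,\dots,\theta_s$. By assumption, the numbers
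\[
\mu_i=\sum_j[\theta_{j,i}]_+=\sum_j[-\theta_{j,i}]_+
\]
are well defined and positive. We get
\[
\sum_i\mu_i\big(h_i(l)-h_i(l-1)\big)\leq C\sum_j|\theta_j|
\]
for all $l$. So $J$ has at most linear growth, and Theorem~\ref{thm:gap} applies.
\end{proof}

\section{Two cluster structures on one upper cluster algebra}\label{s:flip}

Fix $N\geq1$, $c\in\mathbb Z$ and a unimodular seed with quiver $Q(c)$. Write $u\equiv v$ if $u/v$ is a Laurent monomial in the frozen variables. We have
\begin{gather*}
y_1\equiv x_2^{-2}x_3^2x_4^Nx_5^{-N},\qquad y_2\equiv x_1^2x_3^{-2},\qquad y_3\equiv x_1^{-2}x_2^2,\\
y_4\equiv x_1^{-N}x_5^{-c},\qquad y_5\equiv x_1^Nx_4^c .
\end{gather*}

\subsection{Three polynomials}
In this section, the index $i$ runs through $1,2,3$ and is read modulo $3$. Put
\[
z=y_1y_2y_3,\quad w=1-z,\quad \ell_i=1+y_i+y_iy_{i+1},\quad F_i=w^2+y_i\ell_{i+1}^2 .
\]
Then $z\equiv x_4^Nx_5^{-N}$ and $y_i\ell_{i+1}=\ell_i-w$. Expanding, we find
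\begin{equation}\label{eq:F1}
F_1=(1+y_1)(1+y_1y_2^2y_3^2)+2y_1y_2+y_1y_2^2+2y_1y_2^2y_3 .
\end{equation}

\begin{Lem}\label{lem:F}
The $F_i$ are pairwise non-associate primes of $L$. The following identities and their cyclic permutations hold:
\begin{align}
F_1^2+y_2F_3^2&=F_2\big(\ell_1^2+y_2(\ell_1-w)^2\big),\label{eq:id1}\\
F_2^2+y_3F_1^2+y_2y_3F_3^2&=\ell_2F_2F_3.\label{eq:id2}
\end{align}
\end{Lem}

\begin{proof}
As a polynomial in $y_1$, $F_1$ is quadratic, has constant term $1$ and has discriminant $\ell_2^2(\ell_2^2-4y_2y_3)$. The last factor is not a square, since it becomes $y_3^2+4$ for $y_2=1$. So $F_1$ is irreducible, and so are $F_2$ and $F_3$. They are distinct polynomials with constant term $1$, hence non-associate.

From $y_i\ell_{i+1}=\ell_i-w$, we get
\[
F_1=w\ell_1+y_2\ell_3(\ell_1-w),\qquad F_3=\ell_3\ell_1-w(\ell_1-w).
\]
Thus \eqref{eq:id1} is the two-squares identity for the product of $F_2=w^2+y_2\ell_3^2$ with $\ell_1^2+y_2(\ell_1-w)^2$.

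Since $\ell_3=y_3\ell_1+w$, we also have
\[
\ell_3^2+y_3(\ell_1-w)^2=(1+y_3)(w^2+y_3\ell_1^2)=(1+y_3)F_3 .
\]
By \eqref{eq:id1}, the left-hand side of \eqref{eq:id2} therefore equals
\[
F_2\big(w^2+y_3\ell_1^2+y_2\ell_3^2+y_2y_3(\ell_1-w)^2\big)=F_2F_3\big(1+y_2(1+y_3)\big).\qedhere
\]
\end{proof}

\subsection{The second seed}
Define
\[
x_i'=x_5^{2N}F_i/x_i\quad(1\leq i\leq3),\qquad x'_j=x_j\quad(j\geq4)
\]
and
\[
y_i'=y_i^{-1}F_{i+1}^{-2}F_{i+2}^{2},\qquad y_4'=y_4F_1^N,\qquad y_5'=y_5z^{2N}F_1^{-N}.
\]
Put $c'=c+2N^2$. Substitution gives
\begin{gather*}
y_1'\equiv x_2'^{-2}x_3'^2x_4^{-N}x_5^{N},\qquad y_2'\equiv x_1'^2x_3'^{-2},\qquad y_3'\equiv x_1'^{-2}x_2'^2,\\
y_4'\equiv x_1'^{N}x_5^{-c'},\qquad y_5'\equiv x_1'^{-N}x_4^{c'} .
\end{gather*}
The frozen parts of these monomials are those of $y_1^{-1}$, $y_2^{-1}$, $y_3^{-1}$, $y_4$ and $y_5z^{2N}$. So the new exchange matrix is unimodular. Its quiver consists of the Markov quiver, $N$ arrows $5\to1$, $N$ arrows $1\to4$ and $c'$ arrows $4\to5$. After exchanging the labels $4$ and $5$, it is $Q(-c-2N^2)$.

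We say that $(x',y')$ is obtained from $(x,y)$ by the \emph{flip}.

\begin{Lem}\label{lem:inv}
The $x_j'$ are algebraically independent, so that $(x',y')$ is a unimodular seed. Its flip, taken with the roles of $4$ and $5$ exchanged, is a seed $(x'',y'')$ with $x_j''\equiv x_j$ and $y_j''=y_j$ for all $j$.
\end{Lem}

\begin{proof}
We have $z(y')=z^{-1}$. By \eqref{eq:id2},
\[
\ell_2(y')=1+\frac{F_1^2}{y_2F_3^2}+\frac{F_2^2}{y_2y_3F_3^2}=\frac{\ell_2F_2}{y_2y_3F_3}.
\]
Hence $y_1'\ell_2(y')^2=z^{-2}y_1\ell_2^2$. Together with the cyclic permutations, this gives
\[
F_i(y')=z^{-2}F_i .
\]
It follows that
\[
x_i''=x_4^{2N}F_i(y')/x_i'=x_i\,(x_4^Nx_5^{-N}z^{-1})^2\equiv x_i .
\]
So the $x_j'$ generate the field of fractions of $L$ and are algebraically independent. The same formula gives $y_i''=y_i$, as well as
\[
y_5''=y_5'F_1(y')^N=y_5,\qquad y_4''=y_4'z^{-2N}F_1(y')^{-N}=y_4.\qedhere
\]
\end{proof}

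\begin{Prop}\label{prop:equal}
The seeds $(x,y)$ and $(x',y')$ have the same upper cluster algebra. In particular, $\cu(Q(c))\cong\cu(Q(-c-2N^2))$.
\end{Prop}

\begin{proof}
Let $L'$, $R_j'$ and $\cu'$ be the rings attached to $(x',y')$. By Lemma~\ref{lem:inv}, it suffices to show that $\cu'\subseteq\cu$. Let $f\in\cu'$. We check the conditions in \eqref{eq:upper}.

\emph{Step 1. We have $f\in L$.}
We know that $f\in L'\subseteq L[(F_1F_2F_3)^{-1}]$. By \eqref{eq:id1}, the element
\[
1+y_2'=\frac{y_2F_3^2+F_1^2}{y_2F_3^2}
\]
is divisible by $F_2$ in the local ring of $L$ at $F_2$. So this local ring contains $(1+y_2')/x_2'$. It also contains $x_2'$ and the $x_j'^{\pm1}$ for $j\neq2$. Hence it contains $R_2'$, and therefore $f$. The same holds at $F_1$ and $F_3$. Thus $f\in L$.

\emph{Step 2. We have $\nu_j(f)\geq0$ for $j\leq3$.}
We claim that $\nu_j(F_i)=\delta_{ij}$. By cyclic symmetry, we may take $i=1$.

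Since $\nu_1(y_2)=2$ and $\nu_1(y_3)=-2$, the four terms of \eqref{eq:F1} have valuations $1,2,4,2$. So $\nu_1(F_1)=1$.

The only part of $F_1$ of negative degree in $x_2$ is $y_1(1+y_2)^2$, of degree $-2$. So $\nu_2(F_1)=0$. Likewise, the only part of negative degree in $x_3$ is $y_1y_2^2(1+y_3)^2$, of degree $-2$. So $\nu_3(F_1)=0$.

The claim shows that $\nu_j$ vanishes on all the variables $x'_m$. So $\nu_j$ is non-negative on $L'$.

\emph{Step 3. We have $\nu_4(f)\geq0$.}
Each $F_i$ is a polynomial of degree $2$ in $y_1$. Its constant and leading coefficients are non-zero polynomials in $y_2$ and $y_3$. Such polynomials have valuation zero for both $\nu_4$ and $\nu_5$.

Since $\nu_4(y_1)=N$, we get $\nu_4(F_i)=0$, hence $\nu_4(x_i')=0$. Moreover, $\nu_4(F_1-1)\geq N$. Therefore
\[
1+y_4'=(1+y_4)+y_4(F_1^N-1)
\]
has valuation at least $1$. So $\nu_4$ is non-negative on the generators of $R_4'$.

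\emph{Step 4. We have $\nu_5(f)\geq0$.}
Since $\nu_5(y_1)=-N$, we get $\nu_5(F_i)=-2N$, hence $\nu_5(x_i')=0$. The leading term of $F_1$ in $y_1$ is $z^2$. So $\nu_5(z^2/F_1-1)\geq N$. Therefore
\[
1+y_5'=(1+y_5)+y_5\big((z^2/F_1)^N-1\big)
\]
has valuation at least $1$. So $\nu_5$ is non-negative on the generators of $R_5'$.
\end{proof}

\begin{Prop}\label{prop:fg}
The algebra $\cu=\cu(Q(0))$ is finitely generated.
\end{Prop}

\begin{proof}
The exchange relations at $4$ and $5$ show that $x_1$ generates the unit ideal of $\cu$ together with $x_4$, and also together with $x_5$. So $x_1$ and $x_4x_5$ generate the unit ideal. It suffices to show that $\cu[x_1^{-1}]$ and $\cu[(x_4x_5)^{-1}]$ are finitely generated.

By \eqref{eq:upper}, inverting $x_j$ amounts to dropping the condition $\nu_j\geq0$, that is, to freezing $j$. Thus $\cu[x_1^{-1}]$ is an acyclic upper cluster algebra of full rank. It is finitely generated by \cite[Section~1]{BFZ}.

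After a monomial change of frozen variables, $\cu[(x_4x_5)^{-1}]$ is a ring of Laurent polynomials over the upper cluster algebra of the Markov quiver with principal coefficients. The latter is finitely generated by \cite[Section~7.1]{MM}.
\end{proof}

\section{An obstruction to Hom-finite categorification}\label{s:cat}

Let $k$ be an algebraically closed field of any characteristic. Let $\cc$ be a $\Hom$-finite $2$-Calabi--Yau triangulated category over $k$, with split idempotents. Let $T=\bigoplus_vT_v$ be a basic cluster-tilting object whose quiver $Q$ has no loops and no $2$-cycles. Write
\[
A=\End_\cc(T)=\widehat{kQ}/I,
\]
where the arrows $v\to v'$ represent irreducible morphisms $T_v\to T_{v'}$. The quivers $Q(c)$ are isomorphic to their opposites, so this convention is harmless. We do not assume that $A$ is a Jacobian algebra.

\subsection{Relations from exchange triangles}
The following lemma is standard, cf.~\cite{BIRSm}.

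\begin{Lem}\label{lem:rel}
Let $v$ be a vertex. Let $a$ run through the arrows starting at $v$ and $b$ through those ending at $v$. There are combinations $m_{ab}$ of paths from $t(a)$ to $s(b)$ such that the elements
\[
r_a=\sum_bm_{ab}\,b,\qquad r^b=\sum_aa\,m_{ab}
\]
lie in $I$ and satisfy
\[
Ie_v=\sum_a\widehat{kQ}\,r_a+I\fm e_v,\qquad e_vI=\sum_br^b\,\widehat{kQ}+e_v\fm I .
\]
In particular, $I$ is the closure of the ideal generated by the $r_a$, where $a$ runs through all arrows of $Q$.
\end{Lem}

\begin{proof}
By \cite{IY}, there are exchange triangles
\[
T_v\to E\to T_v^*\to\Sigma T_v,\qquad T_v^*\to E'\to T_v\to\Sigma T_v^* .
\]
Since there is no loop at $v$, we may take $E=\bigoplus_aT_{t(a)}$ and $E'=\bigoplus_bT_{s(b)}$, with $T_v\to E$ and $E'\to T_v$ given by the arrows. Let $(m_{ab})$ lift the composition $E\to T_v^*\to E'$. Because $T$ is rigid, the sequences
\begin{gather*}
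\Hom(T,E)\to\Hom(T,E')\to\Hom(T,T_v),\\
\Hom(E',T)\to\Hom(E,T)\to\Hom(T_v,T)
\end{gather*}
are exact. In particular, $r_a$ and $r^b$ lie in $I$.

Write $\rho\in Ie_v$ as $\sum_b\rho_bb$. By the first sequence, there are elements $u_a$ with $\rho_b-\sum_au_am_{ab}\in I$ for all $b$. Then $\rho-\sum_au_ar_a\in I\fm$. This proves the first equality, and the second is dual. The last assertion follows by iterating the first equality.
\end{proof}

\subsection{Cycles in the Markov subquiver}
From now on, assume that $Q=Q(-2N^2)$. Let $M$ be its Markov subquiver. Let $\bar I\subseteq kM/\fm^4$ be the image of $I$ under the map which deletes the vertices $4$ and $5$. Paths of $M$ with the same endpoints have the same length modulo $3$.

\begin{Lem}\label{lem:cycles}
The cycles of length $3$ at the vertex $1$ span a space of dimension at least $2$ in $(kM/\fm^4)/\bar I$.
\end{Lem}

\begin{proof}
Let $V_{12},V_{23},V_{31}$ be the two-dimensional spaces of arrows of $M$. The cycles in question span $V=V_{12}\otimes V_{23}\otimes V_{31}$.

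Apply Lemma~\ref{lem:rel} at $v=1$. For $a\colon1\to2$ and $b\colon3\to1$, let $\mu_{ab}\in V_{23}$ be the linear part of $m_{ab}$. Put $\xi=\sum_{a,b}a\otimes\mu_{ab}\otimes b$.

By the first equality of the lemma, $\bar I\cap V$ is spanned by two kinds of elements. The first are the products $a'\sum_b\mu_{ab}b$ with $a'\in V_{12}$. The second are the products $\rho\,b'$, where $b'\in V_{31}$ and $\rho\in\bar I$ is a quadratic relation from $1$ to $3$. By the second equality, such a $\rho$ is a combination of the $\sum_aa\mu_{ab}$. So $\bar I\cap V$ is contained in the image of the map
\[
\End(V_{12})\oplus\End(V_{31})\longrightarrow V,\qquad(X,Y)\longmapsto(X\otimes1\otimes1)\xi-(1\otimes1\otimes Y)\xi .
\]

The source and the target both have dimension $8$. View $\xi$ as a representation of the Kronecker quiver of dimension vector $(2,2)$. The kernel of the map is its endomorphism algebra. A general representation of this dimension vector is decomposable. By semicontinuity, the kernel always has dimension at least $2$. Hence so does the cokernel.
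\end{proof}

By killing some further cycles of length $3$ at $1$, we obtain a graded quotient $D$ of $(kM/\fm^4)/\bar I$ with
\begin{equation}\label{eq:D}
\dim e_1De_1=3,\quad \dim e_1De_2,\ \dim e_3De_1\leq2,\quad\dim e_1De_3,\ \dim e_2De_1\leq4 .
\end{equation}

\subsection{The subalgebra at the vertices $4$ and $5$}

\begin{Thm}\label{thm:nocat}
If $N\geq4$, there is no pair $(\cc,T)$ as above with quiver $Q(-2N^2)$.
\end{Thm}

\begin{proof}
Suppose that there is one. We use the letters $p$, $q$ and $s$ for arrows $4\to1$, $1\to5$ and $5\to4$, respectively. Put $e=e_4+e_5$.

Let $R$ be the quotient of $\widehat{kQ}$ by the closure of the ideal generated by the kernel of $kM\to D$. Let $A_1$ be the quotient of $R$ by the closure of the ideal generated by the $r_a$. By Lemma~\ref{lem:rel}, it is a quotient of $A$. So $G=eA_1e$ is finite-dimensional.

\emph{Step 1. Generators of $G$.}
A path between vertices in $\{4,5\}$ is, in a unique way, a product of arrows $s$ and of paths $p\,u\,q$, where $u$ is a path of $M$ from $1$ to $1$. Hence $eRe=\widehat{k\Gamma}$, where $\Gamma$ is the following quiver with vertices $4$ and $5$. It has $2N^2$ arrows $s\colon5\to4$. It has $3N^2$ arrows $p\,u\,q\colon4\to5$, where $u$ runs through a basis of $e_1De_1$.

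\emph{Step 2. Relations of $G$.}
Consider a product $\alpha r_a\beta$, where the path $\alpha$ starts in $\{4,5\}$ and the path $\beta$ ends there. Cut $\alpha$ at its last visit to $\{4,5\}$ and $\beta$ at its first visit. We find that $G$ is the quotient of $\widehat{k\Gamma}$ by the closure of the ideal generated by the following elements. Here $u$ and $u'$ run through bases of the appropriate parts of $D$, and orders refer to lengths of paths in $\Gamma$.
\begin{itemize}
\item The $r_s$. These are $2N^2$ relations from $4$ to $5$, of order at least $1$.
\item The $p\,u\,r_{p'}$. These are $3N^2$ relations from $4$ to $4$, of order at least $2$.
\item The $r_{q'}\,u\,q$. These are $3N^2$ relations from $5$ to $5$, of order at least $2$.
\item The $p\,u\,r_a\,u'\,q$, where $a$ is an arrow of $M$. These go from $4$ to $5$.
\end{itemize}
By \eqref{eq:D}, there are at most $2(2\cdot3+4\cdot4+3\cdot2)N^2=56N^2$ relations of the last kind. They have order at least $3$. Indeed, the terms of $r_a$ which stay inside $M$ add up to zero in $R$, and each other term passes through $5$ and then through $4$.

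\emph{Step 3. The inequality.}
Apply Lemma~\ref{lem:GS} at the two vertices of $\Gamma$. Writing $H_j=H_j(\tau)$, we get
\begin{align*}
(1+3N^2\tau^2)H_4&\geq1+N^2\tau(1-56\tau^2)H_5,\\
(1+3N^2\tau^2)H_5&\geq1+2N^2\tau H_4 .
\end{align*}
Take $\tau=1/10$, multiply the two inequalities and divide by $N^4H_4H_5>0$. This gives
\[
\big(N^{-2}+0.03\big)^2>2\tau^2(1-56\tau^2)=0.0088 .
\]
For $N\geq4$, the left-hand side is at most $0.0925^2<0.0086$. This is a contradiction.
\end{proof}

\subsection{Summary of results}

\begin{Thm}\label{thm:main}
Let $N\geq4$.
\begin{itemize}
\item[1)] The algebras $\cu(Q(0))$ and $\cu(Q(-2N^2))$ are isomorphic and finitely generated.
\item[2)] The quiver $Q(0)$ has a non-degenerate Jacobi-finite potential.
\item[3)] No $\Hom$-finite $2$-Calabi--Yau triangulated category over an algebraically closed field has a cluster-tilting object with quiver $Q(-2N^2)$. In particular, this quiver has no Jacobi-finite potential.
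\end{itemize}
\end{Thm}

\begin{proof}
Part 1) follows from Propositions~\ref{prop:equal} and~\ref{prop:fg}.

In $Q(0)$, the vertex $4$ is a source and the vertex $5$ is a sink. So a potential $W$ on $M$ is also one on $Q(0)$. The algebra $J(Q(0),W)$ is spanned by $e_4$, $e_5$ and the elements $u$, $pu$, $uq$ and $puq$ with $u\in J(M,W)$. By Example~\ref{ex:markov}, it is finite-dimensional for a suitable $W$. Lemma~\ref{lem:generic} now gives 2).

The first assertion of 3) is Theorem~\ref{thm:nocat}. A Jacobi-finite potential would produce such a category by \cite[Theorem~3.5]{Ami}.
\end{proof}

\begin{Rem}
Consider an ice quiver with unfrozen part $Q(-2N^2)$, where $N\geq4$. By part 3), it cannot be categorified by a Frobenius exact or extriangulated category whose stable category is $\Hom$-finite and $2$-Calabi--Yau and has a cluster-tilting object with this quiver. For principal coefficients, the same upper cluster algebra nevertheless receives the cluster character of a Higgs category, namely the one which \cite{KW} attaches to $Q(0)$.

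The source of the phenomenon is a mismatch between two numbers. The flip changes the number of arrows between $4$ and $5$ by $2N^2$, because $F_1$ has degree $2$ in $y_1$. In a category, Lemma~\ref{lem:cycles} supplies $3N^2$ paths from $4$ to $5$ through the Markov subquiver. The $2N^2$ relations $r_s$ cannot remove them all, and the remaining ones force the algebra to be infinite-dimensional.
\end{Rem}

\end{document}
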